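\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Alph{maincor}}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
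\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Automorphisms of reducible Hilbert schemes]{Automorphisms of reducible Hilbert schemes of points and of Hilbert squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J50, 14C05}
\keywords{Hilbert scheme of points, Symmetric power, Automorphism}

\begin{abstract}
Let $X$ be a complex smooth projective variety of dimension $n\geq 3$. We determine the automorphisms of the whole Hilbert scheme of $m$ points of $X$, including its non-smoothable components, in two ranges: for all $m$ when $n=3$, using the reduced structure, and for all $m<n$, using the scheme structure. We classify the varieties for which a non-natural automorphism exists, in these ranges and for all Hilbert squares and cubes. This extends results of Bansal--Sarkar--Vats and Sarkar. For arbitrary $m$ and $n$, we determine the automorphism groups of the reduced Hilbert scheme and of its seminormalization up to a connected unipotent group, and we show that for the seminormalization this group can be non-trivial.
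\end{abstract}
\maketitle

\section{Introduction}
\noindent
All schemes in this paper are over $\C$. Let $X$ be a smooth projective variety of dimension $n$, and let $\Hilb^m(X)$ be the Hilbert scheme of its subschemes of length $m$. An automorphism of $\Hilb^m(X)$, or of the symmetric power $S^mX$, is \textit{natural} when it comes from an automorphism of $X$. The \textit{big diagonal} of $\Hilb^m(X)$ is the locus of non-reduced subschemes.

For surfaces, \cite{BOR} asked which automorphisms preserving the big diagonal are natural. After the examples of \cite{Sas} and \cite{Gir}, the surfaces with a non-natural one were classified in \cite[Theorem A(1)]{BSV}. The condition on the big diagonal was removed in \cite{Sa1} for surfaces that are neither K3 nor abelian.

For $n\geq3$ the results concern $m\leq 3$, where the Hilbert scheme is smooth. Hilbert squares of projective spaces and of hypersurfaces are treated in \cite{BOR} and \cite{Wa}. By \cite[Theorem A(2)]{BSV}, automorphisms preserving the big diagonal are natural if $H^1(X,\cO_X)=0$ or $K_X$ is ample, unless $m=2$ and $X$ is a product. Recently \cite{Sa2} proved that for $m\leq 3$ the big diagonal is always preserved. It deduced that all automorphisms are natural when $X$ is indecomposable and either $h^1(X,\cO_X)\leq1$ or $\Aut^0(X)$ contains no non-zero abelian variety.

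For larger $m$ the geometry is quite different. The Hilbert scheme is reducible if $n=3$, $m\geq78$ \cite{Iar} or $n\geq4$, $m\geq8$ \cite{CEVV}, and it is non-reduced if $n\geq6$, $m\geq 13$ \cite{Sza}. Its components are unknown in general. An automorphism could therefore fix every smoothable subscheme and still move other subschemes, or act on the nilpotents. We study the following problem.

\begin{problem}\label{prob}
For $n\geq3$ and $m\geq2$, determine the automorphisms of the whole of $\Hilb^m(X)$, and decide when there is a non-natural one.
\end{problem}

The answer involves the largest abelian subvariety $A$ of $\Aut^0(X)$. It acts on $\Alb(X)$ by translations, through a homomorphism $\iota:A\to\Alb(X)$ with finite kernel. Our main result is the following.

\begin{mainthm}\label{A}
Let $X$ be a smooth projective variety of dimension $n\geq3$, and let $m\geq2$. Suppose that either
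\begin{enumerate}
\item $Y=\Hilb^m(X)_{\red}$, and $n=3$ or $m\leq13$; or
\item $Y=\Hilb^m(X)$ with its scheme structure, and $m<n$ or $m\leq3$.
\end{enumerate}
Then every automorphism of $Y$ preserves the big diagonal, and the Hilbert--Chow morphism induces an isomorphism $\Aut(Y)\cong\Aut(S^mX)$. Moreover, $Y$ has a non-natural automorphism if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $m=2$ and $X$ is a product of two varieties of positive dimension,
\item[(b)] the group $\End(A)^\times$ is infinite,
\item[(c)] there is a non-zero homomorphism $\Alb(X)/\iota(A)\to A$.
\end{enumerate}
\end{mainthm}

For $m\leq3$ the isomorphism is due to \cite{Sa2}. In that range, Theorem \ref{A} replaces the sufficient conditions of \cite{BSV} and \cite{Sa2} by a classification. Each of the two hypotheses of \cite[Theorem A(2)]{BSV} forces $A=0$, so for threefolds we obtain a version of that theorem for any number of points.

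\begin{maincor}\label{cor}
Let $X$ be a smooth projective threefold with $H^1(X,\cO_X)=0$ or $K_X$ ample, and let $m\geq3$. For each automorphism $\phi$ of $\Hilb^m(X)$ there is $g\in\Aut(X)$ with $\phi(Z)=g(Z)$ for all subschemes $Z$ of length $m$, smoothable or not.
\end{maincor}

Part (1) of Theorem \ref{A} comes from the next result, which holds for all $m$ and $n$.

\begin{mainthm}\label{B}
Let $X$ be a smooth projective variety of dimension $n\geq3$, let $m\geq2$, and let $Y$ be $\Hilb^m(X)_{\red}$ or its seminormalization. Every automorphism of $Y$ preserves the big diagonal and descends to $S^mX$, and
$$\Aut(Y)\cong U(Y)\rtimes\Aut(S^mX),$$
where $U(Y)$ is a connected unipotent algebraic group. If $n=3$ or $m\leq13$, then $U(Y)$ is trivial.
\end{mainthm}

To control the unknown components, we use the projective spaces obtained by enlarging a subscheme of length $m-1$ at a point of its support. We show inductively that an automorphism over $S^mX$ preserves these spaces, and so fixes every subscheme that is not Gorenstein. This use of linear subspaces is modelled on Chow's study of Grassmannians \cite{Ch}.

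Next we describe $\Aut(S^mX)$. It is the semidirect product of $\Aut(X)$ with the group $G_m(X)$ of automorphisms fixing all the points $m[x]$; see \cite[Remark 5.15]{BSV}, which also treats abelian varieties. There are two constructions of elements of $G_m(X)$. First, let $h:\Alb(X)\to A$ be a homomorphism with $1-mh\iota\in\End(A)^\times$, and put
\begin{equation}\label{twist}
\tau_h\Big(\sum_i[x_i]\Big)=\sum_i\Big[x_i+\sum_jh(x_j-x_i)\Big].
\end{equation}
This generalizes constructions in \cite{Sas}, \cite{Gir} and \cite[\S5]{BSV}. Second, take a decomposition $X\times A\cong X_1\times X_2$, where a factor may be a point. Put $(x_1,x_2)*(y_1,y_2)=(x_1,y_2)$ and
\begin{equation}\label{compress}
\mu(x,y)=\pr_X\big((x,0)*(y,0)\big)\qquad(x,y\in X).
\end{equation}
We will see that $\mu(x,x+a)=x+u(a)$ for some $u\in\End(A)$. We call the decomposition \textit{admissible} if $1-2u\in\End(A)^\times$.

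\begin{mainthm}\label{Cthm}
Let $X$ be a smooth projective variety of dimension $\geq2$.
\begin{enumerate}
\item[(i)] The elements of $G_2(X)$ are exactly the maps
$$[x]+[y]\longmapsto[\mu(x,y)]+[\mu(y,x)]$$
given by the admissible decompositions of $X\times A$.
\item[(ii)] For $m\geq3$, the elements of $G_m(X)$ are exactly the maps $\tau_h$.
\item[(iii)] For $m\geq2$, $S^mX$ has a non-natural automorphism if and only if one of the conditions (a), (b), (c) of Theorem \ref{A} holds.
\end{enumerate}
\end{mainthm}

Finally, the unipotent group cannot be removed from Theorem \ref{B}.

\begin{mainthm}\label{D}
There are infinitely many $m$ such that, for every abelian variety $X$ of dimension $16$, the seminormalization $Y$ of $\Hilb^m(X)$ has $U(Y)\neq1$.
\end{mainthm}

Problem \ref{prob} is not settled completely here. We do not know whether $U(\Hilb^m(X)_{\red})$ can be non-trivial when $n\geq4$ and $m\geq14$. Nor do we know whether, for $m\geq\max(n,4)$, a non-trivial automorphism of $\Hilb^m(X)$ can fix all its points.

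In \S3 we descend automorphisms to the symmetric power. In \S4 we prove Theorem \ref{Cthm} and lift automorphisms back. Theorems \ref{B} and \ref{A} are proved in \S5, and Theorem \ref{D} in \S6.

\section{Notations and conventions}

\begin{itemize}
\item Varieties are irreducible and points are closed. Singular homology and cohomology have rational coefficients unless we say otherwise.

\item We write $\cH=\Hilb^m(X)$ and $p:\cH\to S^mX$ for the Hilbert--Chow morphism. The reduced scheme of length $a$ subschemes supported at $x$ is $\cH^a_x$. For distinct $x_i$, the reduced fibre of $p$ over $\sum a_i[x_i]$ is $\prod\cH^{a_i}_{x_i}$.

\item $L$ is the determinant of the tautological bundle with fibres $H^0(\cO_Z)$, and $\lambda=c_1(L)$. The bundle $L$ is very ample relative to $p$. On $\cH_x^m$ it gives the Pl\"ucker embedding, where $\cH^m_x$ is viewed inside the Grassmannian of codimension $m$ subspaces of $\cO_{X,x}/\fm_x^m$.

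\item A finite subscheme is \textit{smoothable} if it is a limit of reduced ones. Subschemes of smooth surfaces, monomial subschemes and local complete intersections are smoothable. The last form an open subset of $\cH$. A subscheme supported at one point is Gorenstein if and only if its socle has dimension one.

\item A \textit{weak morphism} of schemes of finite type is a map on complex points which is continuous in the Euclidean topology and has Zariski closed graph. Weak morphisms are the same as morphisms of seminormalizations. In particular, a weak morphism from a normal variety is a morphism. An invertible weak self-map is a \textit{weak automorphism}.

\item For $X$ smooth projective, $A=A(X)$ is as in the introduction, and we write its action as $x\mapsto x+a$. For $x,y\in X$, $y-x$ denotes the difference of their images in $\Alb(X)$. A complete irreducible subvariety of $\Aut(X)$ through the identity generates an abelian variety, so it lies in $A$. We have $A(X\times X')=A(X)\times A(X')$, because $\Aut^0$ is compatible with products \cite{Br}.

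\item The kernel of $\iota$ is finite by the Nishi--Matsumura theorem \cite{Ma}. Thus $A$ acts with finite stabilizers, and freely on a dense open set. Its orbits are the leaves of a trivial subbundle $\fa\subset T_X$. We put $\overline T=T_X/\fa$. A homomorphism $h:\Alb(X)\to A$ is determined by the induced map $dh:T_X\to\fa$.
\end{itemize}

\section{Descent of automorphisms}

The goal of this section is the following theorem.

\begin{theorem}\label{descent}
Let $X$ be a smooth projective variety of dimension $n\geq3$, and let $m\geq2$. Every weak automorphism of $\cH$ descends to an automorphism of $S^mX$ and preserves the big diagonal.
\end{theorem}

Let $Z'$ be a subscheme of length $m-1$ with ideal $I'$, and let $x$ be a point of its support. The hyperplanes of $I'/\fm_xI'$ define subschemes $Z\supset Z'$ of length $m$. They form a projective space
$$P(Z',x)\subset\cH$$
of dimension at least $n-1$, on which $L$ restricts to $\cO(1)$. By a \textit{line} in $\cH$ we mean a line in one of these spaces. The members of a line are contained in a common subscheme of length $m+1$ with the same support.

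We need two lemmas. The assertions about $H^0$ and $H^1$ in the first are classical, compare \cite{Ho}. Its second part extends \cite[Lemma 3.9]{BSV} to singular Hilbert schemes.

\begin{lemma}\label{homology}
Let $X$ be a smooth quasi-projective variety of dimension $n\geq2$, and let $m\geq2$.
\begin{enumerate}
\item[(i)] $\cH^m_x$ is connected and $H^1(\cH^m_x)=0$. All lines in $\cH_x^m$ have the same class, which spans $H_2(\cH^m_x)$.
\item[(ii)] All lines have the same class $\ell\in H_2(\cH)$, and the kernel of $p_*:H_2(\cH)\to H_2(S^mX)$ is $\Q\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following consequence of the Leray spectral sequence. Suppose $f$ is a proper surjection whose fibres are connected and have $H^1=0$. Then $f^*$ is bijective on $H^0$ and $H^1$ and injective on $H^2$, and its image in $H^2$ consists of the classes vanishing on all fibres.

(i) We argue by induction, starting from the point $\cH^1_x$. Let $N$ be the set of pairs $Z'\subset Z$ in $\cH^{m-1}_x\times\cH^m_x$, with projections $f$ and $g$. The fibre of $f$ over $Z'$ is $P(Z',x)$. The fibre of $g$ over $Z$ is the projective space of lines in the socle of $\cO_Z$. The assertions on $H^0$ and $H^1$ follow.

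The pairs consisting of $Z'$ and a line in $P(Z',x)$ form a scheme proper over $\cH_x^{m-1}$, whose fibres are non-empty Grassmannians. This scheme is connected, so all lines are homologous.

Let $\alpha\in H^2(\cH^m_x)$ vanish on lines. Then $g^*\alpha=f^*\alpha'$ for some $\alpha'$. The members of a line in $\cH^{m-1}_x$ lie in a common $Z$, so that line lifts to a curve in $N$ contracted by $g$. Thus $\alpha'$ vanishes on lines, and $\alpha'=0$ by induction. Hence $\alpha=0$.

(ii) The pairs $(Z',x)$ with $x\in Z'$ map properly onto $S^{m-2}X\times X$, with connected fibres by (i). So they form a connected set, and as above all lines are homologous. By (i) and the K\"unneth formula, each fibre of $p$ is connected, has $H^1=0$, and has $H_2$ spanned by lines. A class in $H^2(\cH)$ vanishing on $\ell$ is therefore pulled back from $S^mX$. This is dual to the assertion.
\end{proof}

In particular, the curves contracted by $p$ are those whose class is a positive multiple of $\ell$.

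\begin{lemma}\label{dimension}
Let $X$ be smooth projective of dimension $n\geq 2$. Suppose $D\in H^2(\cH)$ is non-negative on all curves and $D\cdot\ell>0$. Let $F\subset\cH$ be an irreducible closed subset such that $D$ vanishes on every curve in $F$. Then $\dim F\leq n+m-1$. If equality holds, then $m[x]\in p(F)$ for all $x\in X$.
\end{lemma}

\begin{proof}
No curve in $F$ is contracted by $p$, so $p|_F$ is finite.

\underline{Claim}: There is no non-constant map from a smooth projective curve $C$ to $F$ of the form $t\mapsto Z_{1,t}\sqcup Z_{2,t}$, where $Z_{1,t}$ has constant length $a\geq1$ and is supported at a fixed point $x$, and $x\notin Z_{2,t}$ for all $t$.

Suppose there is one. Let $\mathcal Z_i\subset X\times C$ be the two families, and let $d_i$ be the degree of the direct image of $\cO_{\mathcal Z_i}$ on $C$. For $i=1$ this bundle is a quotient of a trivial bundle, so $d_1\geq0$. The support of $Z_{2,t}$ moves, so some point $y$ lies in it for a non-empty finite set of $t$. Choose $W\in\cH^a_y$. The scheme $\mathcal Z'=(W\times C)\cup\mathcal Z_2$ is flat over $C$, so it defines a curve class $C'$ in $\cH$. The exact sequence
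$$0\to\cO_{\mathcal Z'}\to\cO_{W\times C}\oplus\cO_{\mathcal Z_2}\to\cO_{(W\times C)\cap\mathcal Z_2}\to0$$
gives $\lambda\cdot C'<d_2\leq\lambda\cdot C$. Moving $y$ to $x$ shows that $p_*C=p_*C'$ in homology. By Lemma \ref{homology}, $C=C'+e\ell$ with $e>0$. Then $D\cdot C>0$, a contradiction. This proves the claim.

Let $\widetilde F\subset X^m$ be an irreducible closed subset mapping onto $p(F)$. Fix $x\in X$. For an irreducible closed subset $T$ of $\widetilde F\cap\{x_1=x\}$, let $a(T)\geq1$ be the number of coordinates identically equal to $x$ on $T$. Suppose $\dim T>0$. The locus where a further coordinate equals $x$ is a proper closed subset of $T$, and by the claim it meets every complete curve in $T$. So it contains a prime divisor $T'$ of $T$; otherwise a general complete intersection curve would miss it. We have $a(T')>a(T)$. Repeating this step gives $\dim T\leq m-1$, and if equality holds, the last step reaches $(x,\ldots,x)$. Both assertions follow by applying this to the fibres of the first projection $\widetilde F\to X$.
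\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
For $m\leq3$ the Hilbert scheme is smooth, and the result is \cite[Theorem A]{Sa2} together with \cite[Theorem 3.1]{BSV}. So let $m\geq4$.

Let $\phi$ be a weak automorphism, and let $D$ be the pullback of an ample class under $p\circ\phi^{-1}$. It is enough to prove that $D\cdot\ell=0$. Indeed, $p\circ\phi^{-1}$ is then constant on the fibres of $p$, which are connected, and by symmetry so is $p\circ\phi$. The induced bijection of the normal projective variety $S^mX$ has closed graph, so it is an automorphism. The big diagonal is preserved, as it is the union of the positive-dimensional fibres of $p$.

Suppose $D\cdot\ell>0$. The curvilinear subschemes at a point form an irreducible family of dimension $(n-1)(m-1)$. Let $F$ be the image under $\phi$ of its closure. Lemma \ref{dimension} gives $(n-1)(m-1)\leq n+m-1$, that is,
$$(n-2)(m-2)\leq2.$$
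Thus $n=3$ and $m=4$, and $p(F)$ contains every point $4[x]$.

By \cite{Ka}, $\cH$ is now irreducible, with singular locus $\Sigma=\{V(\fm_x^2)\}\cong X$. Along $\Sigma$ it is locally the product of $\C^3$ and the cone over $\mathrm{Gr}(2,6)$. So $\cH$ is normal and Gorenstein, and $\phi$ is an automorphism. After composing with a natural automorphism, we may assume $\phi|_\Sigma=id$.

Let $\Gamma$ be a curve in $\Sigma$ and put $\ell'=\phi_*\ell$. Some curve in $F$ maps onto $p(\Gamma)$, and its class is a positive multiple of $\ell'$. Hence $\ell'=s\ell+t\Gamma$ with $t>0$. As $D\cdot\ell'=0$, we have $s\leq0$. The map $\phi_*$ preserves the plane spanned by $\ell$ and $\Gamma$, and the lattice of integral classes in it. Its determinant on this plane is $s$. Therefore $s=-1$, and $\ell+\ell'=t\Gamma$.

We have $K_{\cH}=p^*K_{S^4X}-\lambda$. This can be checked in codimension one, where at most two points collide, and there it is the usual formula for a Hilbert square; see \cite[\S2.2]{Sa2}. So $K_\cH\cdot\ell'=K_\cH\cdot\ell=-1$. On $\Sigma$ the tautological bundle is an extension of $\cO_X$ by $\Omega_X$. Thus $\lambda|_\Sigma=K_X$ and $K_\cH|_\Sigma=4K_X-K_X=3\lambda|_\Sigma$. We obtain
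$$-2=K_\cH\cdot(\ell+\ell')=3\,\lambda\cdot(\ell+\ell'),$$
which is impossible since $\lambda\cdot(\ell+\ell')$ is an integer.
\end{proof}

\section{Automorphisms of symmetric powers and their lifts}

In this section $X$ is smooth projective of dimension $\geq2$, and we prove Theorem \ref{Cthm}. By \cite[Lemma 3.15]{BSV}, which follows \cite{BOR}, every automorphism of $S^mX$ lifts to an $S_m$-equivariant automorphism of $X^m$. So $G_m(X)$ consists of the maps induced by equivariant automorphisms that fix the small diagonal $\Delta$ pointwise.

Let $\Phi$ be any automorphism of $X^k$ with $\Phi|_\Delta=id$. Its differential along $\Delta$ is a $k\times k$ matrix $b(\Phi)$ with entries in $\End(T_X)$. Since $\Phi$ normalizes $A(X^k)=A^k$, this matrix induces a matrix $\bar b(\Phi)$ with entries in $\End(\overline T)$. Both $b$ and $\bar b$ are group homomorphisms.

\begin{lemma}\label{rigid}
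Let $\Phi\in\Aut(X^k)$ satisfy $\Phi|_\Delta=id$.
\begin{enumerate}
\item[(i)] The entries of each row of $\bar b(\Phi)^{-1}$ are orthogonal idempotents with sum $1$.
\item[(ii)] If $\bar b(\Phi)=1$, there are homomorphisms $h_{ij}:\Alb(X)\to A$ such that the components of $\Phi$ are
$$\Phi_i(\underline x)=x_i+\sum_{j\neq i}h_{ij}(x_j-x_i).$$
\item[(iii)] If $b(\Phi)=1$, then $\Phi=id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_i$ be the projector of $T_{X^k}$ onto its $i$-th summand, and put $e_i'=d\Phi^{-1}\circ e_i\circ d\Phi$. For $z,w\in X^k$, let $r_i(z,w)$ be the point whose image under $\Phi$ is obtained from $\Phi(z)$ by replacing the $i$-th coordinate by $\Phi_i(w)$. Then $r_i(z,z)=z$, and the derivative of $r_i(z,w)$ in $w$ at $w=z$ is $e'_i$.

Fix $j$ and write $X^k=X\times S$, where $X$ is the $j$-th factor. The maps
$$x\longmapsto\pr_j\,r_i\big((x,s),(x,t)\big),\qquad(s,t)\in S\times S,$$
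form a connected family of endomorphisms of $X$, equal to the identity when $s=t$. Each acts trivially on cohomology, so it is finite of degree one, and hence an automorphism. As $S\times S$ is complete, they all lie in $A$. Differentiating in $t$ at $t=s$, we see that the off-diagonal blocks of $e_i'$ take values in $\fa$.

Thus on $\bigoplus_j\pr_j^*\overline T$ the projector $e'_i$ is diagonal. Its $j$-th entry is an endomorphism of $\pr_j^*\overline T$, so it is the pullback of some $\epsilon_{ij}\in\End(\overline T)$. For fixed $j$, the $\epsilon_{ij}$ are orthogonal idempotents with sum $1$. Along $\Delta$, the matrix $\bar b(\Phi)$ fixes the vectors $(v,\ldots,v)$. Applying $e_i'$ to these vectors shows that the $i$-th column of $\bar b(\Phi)^{-1}$ is $(\epsilon_{i1},\ldots,\epsilon_{ik})$. This proves (i).

If $\bar b(\Phi)=1$, then $\epsilon_{ij}=0$ for $j\neq i$. So the derivative of $\Phi_i$ in $x_j$ takes values in $\fa$ at every point of $X^k$. As $\Phi|_\Delta=id$, it follows that $\Phi_i(\underline x)$ lies in the $A$-orbit of $x_i$. The action is generically free, so $\Phi_i(\underline x)=x_i+h_i(\underline x)$ for a rational map $h_i:X^k\dashrightarrow A$. Such a map is a morphism and factors through $\Alb(X)^k$. It vanishes on $\Delta$, which gives (ii). The off-diagonal entries of $b(\Phi)$ are the $dh_{ij}$, and (iii) follows.
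\end{proof}

Now let $m=2$. An equivariant automorphism of $X^2$ fixing $\Delta$ has the form
$$\Phi_\mu(x,y)=(\mu(x,y),\mu(y,x)),\qquad\mu(x,x)=x.$$
Let $\beta\in\End(T_X)$ be the derivative of $\mu$ in the second variable along $\Delta$. The derivative in the first variable is $1-\beta$. Since $\Phi_\mu$ normalizes $A^2$, there is $u\in\End(A)$ with
\begin{equation}\label{equiv}
\mu(x+a,y+a')=\mu(x,y)+a+u(a'-a).
\end{equation}
The corresponding automorphism of $A^2$ is the identity on the diagonal and is $1-2u$ on the quotient. So $1-2u$ is a unit.

\begin{lemma}\label{band}
There is a homomorphism $\eta:\Alb(X)\to A$ with $d\eta=\beta-\beta^2$. If $\eta=0$, there is a decomposition $X\cong X_1\times X_2$ under which $\mu((x_1,x_2),(y_1,y_2))=(x_1,y_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{rigid}(i) and equivariance, $\bar b(\Phi_\mu)^{-1}=\left(\begin{smallmatrix}1-\epsilon&\epsilon\\ \epsilon&1-\epsilon\end{smallmatrix}\right)$ for an idempotent $\epsilon$. This matrix is an involution, so $\beta$ induces $\epsilon$ on $\overline T$. Consider the automorphisms
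\begin{align*}
\Phi'(x,y,z)&=(\mu(x,y),\mu(y,x),z),\\
\Phi''(x,y,z)&=(x,\mu(z,y),\mu(y,z))
\end{align*}
of $X^3$. The matrix $\bar b(\Phi')$ exchanges two copies of $\operatorname{im}\epsilon$ and fixes the copies of $\ker\epsilon$. The matrix $\bar b(\Phi'')$ exchanges two copies of $\ker\epsilon$ and fixes the copies of $\operatorname{im}\epsilon$. So they commute. Apply Lemma \ref{rigid}(ii) to the commutator, and compare the first coordinates of $\Phi'\Phi''$ and $\Phi''\Phi'$. This gives
$$\mu(x,\mu(z,y))=\mu(x,y)+\theta(x,y,z)$$
for a morphism $\theta:X^3\to A$ vanishing on $\Delta$. Differentiating in $z$ along $\Delta$ gives $\beta(1-\beta)=d\eta$, where $\eta$ is the homomorphism induced by $\theta$ in the third variable.

If $\eta=0$, then $\beta$ itself is idempotent. So $b(\Phi')$ and $b(\Phi'')$ commute, and $\Phi'\Phi''=\Phi''\Phi'$ by Lemma \ref{rigid}(iii). The first and third coordinates give
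$$\mu(x,\mu(z,y))=\mu(x,y),\qquad\mu(\mu(y,x),z)=\mu(y,z).$$
These are the identities of a rectangular band, and they yield a product in the classical way. Fix $o\in X$ and put $X_1=\mu(X,o)$ and $X_2=\mu(o,X)$. Then $x\mapsto(\mu(x,o),\mu(o,x))$ is an isomorphism $X\to X_1\times X_2$ with inverse $\mu$, and it sends $\mu(x,y)$ to $(\mu(x,o),\mu(o,y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
(i) We will use the following criterion twice. Let $V$ be smooth projective, and let $f:V\to V$ be equivariant with respect to an automorphism of the group $A(V)$. If $f$ is bijective on the set of orbits, then $f$ is an automorphism. Indeed, $f$ is finite because the stabilizers are finite, and it is bijective over the free orbits.

Take a decomposition of $\widetilde X=X\times A$. The automorphism $(z,w)\mapsto(z*w,w*z)$ of $\widetilde X^2$ normalizes $A(\widetilde X^2)=(A\times A)^2$. The orbits of this group correspond to the $A^2$-orbits in $X^2$. It follows that the map $\mu$ of \eqref{compress} satisfies \eqref{equiv} for some $u$, and that $\Phi_\mu$ is bijective on orbits. If the decomposition is admissible, then $\Phi_\mu$ is an automorphism by the criterion.

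Conversely, let $\Phi_\mu$ be an automorphism, with $\beta,u,\eta$ as above. Define $\widetilde\mu:\widetilde X^2\to\widetilde X$ by
$$\widetilde\mu\big((x,a),(y,a')\big)=\big(\mu(x,y)+a'-a,\ a'-u(a'-a)+\eta(y-x)\big).$$
It restricts to the identity on the diagonal. Its derivative in the second variable along the diagonal is
$$\widetilde\beta(v,w)=\big(\beta v+w,\ (1-\beta)(\beta v+w)\big),\qquad v\in T_X,\ w\in\fa,$$
and $\widetilde\beta^2=\widetilde\beta$. Hence the differential of $\Phi_{\widetilde\mu}$ along the diagonal is an involution. The map $\Phi_{\widetilde\mu}$ is equivariant with respect to an endomorphism of $(A\times A)^2$, which must then be an involution too. On orbits it induces the same bijection as $\Phi_\mu$. So it is an automorphism by the criterion.

By Lemma \ref{band} applied to $\widetilde X$, the map $\widetilde\mu$ is the operation $*$ of a decomposition of $X\times A$. Setting $a=a'=0$ gives \eqref{compress}. The decomposition is admissible, since $1-2u$ is a unit.

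(ii) For any $m\geq2$ and any homomorphism $h:\Alb(X)\to A$, let $\Psi_h$ be the endomorphism of $X^m$ with components $x_i+\sum_jh(x_j-x_i)$. Substitution gives
$$\Psi_h\circ\Psi_{h'}=\Psi_{h+h'-mh\iota h'}.$$
If $1-mh\iota$ is a unit, then $h'=-(1-mh\iota)^{-1}h$ gives an inverse of $\Psi_h$. So $\tau_h\in G_m(X)$. Conversely, $\Psi_h$ is equivariant for an endomorphism of $A^m$ which is the identity on the diagonal and $1-mh\iota$ on the quotient $A^{m-1}$. Thus $1-mh\iota$ is a unit whenever $\Psi_h$ is an automorphism.

Let $m\geq3$, and let $\Phi$ be an equivariant automorphism with $\Phi|_\Delta=id$. All off-diagonal entries of $\bar b(\Phi)^{-1}$ are equal. By Lemma \ref{rigid}(i), their common value is an idempotent orthogonal to itself, so it is zero. Hence $\bar b(\Phi)=1$. In Lemma \ref{rigid}(ii) all the $h_{ij}$ are equal by equivariance, so $\Phi=\Psi_h$.

(iii) We must decide when $G_m(X)\neq1$. If (a) holds, exchanging the second coordinates of two points of $X_1\times X_2$ gives a non-trivial element. The $\Psi_h$ are distinct, and only finitely many of them can be permutations. So in the other two cases it suffices to find infinitely many $h$ with $1-mh\iota$ a unit. If (c) holds, take those with $h\iota=0$. If (b) holds, choose $h_0$ with $h_0\iota=N$ for an integer $N>0$, using Poincar\'e reducibility. Infinitely many units are congruent to $1$ modulo $mN$, and $1-mNw=1-m(wh_0)\iota$.

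Now suppose (a), (b) and (c) all fail. By Minkowski's lemma, a unit of $\End(A)$ of finite order which is congruent to $1$ modulo an integer $\geq3$ equals $1$. For $m\geq3$ this gives $h\iota=0$ for each $\tau_h$, hence $h=0$. For $m=2$ we have $\eta\iota=u-u^2$, so $1-4\eta\iota=(1-2u)^2$ is a unit. In the same way we get $\eta\iota=0$ and then $\eta=0$. As $X$ is not a product, Lemma \ref{band} shows that $\mu$ is one of the two projections. So $G_m(X)=1$ in both cases.
\end{proof}

\begin{theorem}\label{lift}
For $m\geq2$ there is a homomorphism $\Aut(S^mX)\to\Aut(\cH)$ sending each automorphism to a lift of it, and natural automorphisms to natural ones.
\end{theorem}

\begin{proof}
For $m=2$, equivariant automorphisms of $X^2$ act on $\cH=\mathrm{Bl}_\Delta(X^2)/S_2$, and lifts are unique. Let $m\geq3$. A morphism $\gamma:S^mX\to\Aut(X)$ defines compatible endomorphisms
$$c\mapsto\gamma(c)(c)\ \text{ of }S^mX,\qquad Z\mapsto\gamma(p(Z))(Z)\ \text{ of }\cH.$$
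Such pairs are closed under composition. By Theorem \ref{Cthm}(ii), every automorphism of $S^mX$ occurs in one. Indeed, for $\tau_h$ we can take the morphism sending $\sum[x_j]$ to $x\mapsto x+\sum_jh(x_j-x)$. This map is invertible, as it is the composition of a translation with $g_h(x)=x-mh(x-o)$, where $o\in X$ is fixed, and $g_hg_{h'}=g_{h+h'-mh\iota h'}$.

It remains to show that $\gamma$ is trivial if it induces the identity of $S^mX$; this makes the lift invertible, independent of $\gamma$, and multiplicative. Such a $\gamma$ induces an equivariant permutation of the factors of $X^m$, which is trivial as $m\geq3$. So $\gamma(c)$ fixes every point of $c$. The values of $\gamma$ lie in one coset of $A$, and $A$ acts generically freely. Hence for general $c$, the value $\gamma(c)$ is determined by any single point of $c$. So $\gamma$ is constant, and equal to the identity.
\end{proof}

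\section{Automorphisms over the symmetric power}

In this section we prove Theorems \ref{B} and \ref{A}. The main step is the following. We allow quasi-projective varieties for the sake of the induction.

\begin{theorem}\label{vertical}
Let $X$ be a smooth quasi-projective variety of dimension $n\geq3$, and let $\psi$ be a weak automorphism of $\Hilb^m(X)$ with $p\circ\psi=p$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] every Gorenstein subscheme of $X$ of length $\leq m$ is smoothable,
\item[(ii)] $\psi$ has finite order.
\end{enumerate}
Then $\psi=id$.
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. The map $\psi$ fixes the reduced subschemes, so by continuity it fixes all smoothable ones. By Lemma \ref{homology}, $H_2$ of any fibre of $p$ is spanned by lines of smoothable subschemes: at each point of the support, take subschemes of a smooth surface. So $\psi$ acts trivially on $H_2$ of each fibre.

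\underline{Step 1}: $\psi$ fixes every disconnected subscheme.

Let $Z=Z_1\sqcup Z_2$, with $Z_1$ of length $a$, $0<a<m$. Put $X'=X\setminus Z_2$ and $F=p^{-1}(p(Z_2))$. For $W\in\Hilb^a(X')$ and $W_2\in F$, let $\psi_1(W,W_2)$ be the part of $\psi(W\sqcup W_2)$ lying in $X'$. For fixed $W$, this is a weak morphism $F\to p^{-1}(p(W))$ which is zero on $H_2$. It contracts all curves, so it is constant, because $F$ is connected and projective.

Thus $\psi_1$ is a weak self-map of $\Hilb^a(X')$ over $S^aX'$, and the assignment $\psi\mapsto\psi_1$ respects composition. So $\psi_1$ is invertible, and has finite order if $\psi$ does. By induction $\psi_1=id$. Exchanging the roles of $Z_1$ and $Z_2$ gives $\psi(Z)=Z$.

From now on, fix $x\in X$. For $Z'\in\cH^{m-1}_x$ with ideal $I'$, write $P(Z')=P(Z',x)$.

\underline{Step 2}: $\psi$ maps $P(Z')$ to itself by a linear automorphism.

The restriction of $\psi$ to $P(Z')$ is a morphism which pulls $L$ back to $\cO(1)$. So it is a linear isomorphism onto a linear subspace $P'$ of the Grassmannian. Recall that such a subspace is of one of two types. Either its members are hyperplanes in one fixed vector space, or they all contain one fixed vector space as a hyperplane.

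The blow-up of $X$ along $I'$ is a closed subscheme of $\mathbb P(I')$, which maps to $\cH$. A point $y\neq x$ is sent to $Z'\sqcup\{y\}$, and the exceptional fibre is embedded as a closed subset $B\subset P(Z')$. It is connected, of dimension $n-1\geq2$. By Step 1 and continuity, $\psi$ fixes $B$ pointwise.

Choose three non-collinear points of $B$, with ideals $I_1,I_2,I_3$. They belong to $P'$, and $I_1\cap I_2\cap I_3$ has codimension $2$ in $I_1$. So $P'$ is of the first type, and its members are hyperplanes in $I_1+I_2=I'$. They are also ideals supported at $x$. Hence $P'\subset P(Z')$, and equality holds by dimension.

\underline{Step 3}: $\psi$ fixes every $Z\in\cH_x^m$ which is not Gorenstein.

Two different lines in the socle of $\cO_Z$ give ideals $I_1',I_2'$ of colength $m-1$ with $I_1'\cap I_2'=I_Z$. By Step 2, the ideal of $\psi(Z)$ lies in both. So $\psi(Z)=Z$. This proves the theorem under hypothesis (i).

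\underline{Step 4}: If $I'$ is a monomial ideal in local coordinates $z_1,\ldots,z_n$, then $\psi$ is the identity on $P(Z')$.

Let $g_1,\ldots,g_r$ be the minimal monomial generators of $I'$, where $g_i$ is a power of $z_i$ for $i\leq n$. The $j$-th coordinate point $Z_j$ of $P(Z')$ is the monomial subscheme whose standard monomials are $g_j$ and those of $Z'$. These points are smoothable, so $\psi$ acts diagonally on $P(Z')$. Approaching $x$ along the coordinate axes shows that $Z_1,\ldots,Z_n\in B$. As $B$ is connected and pointwise fixed, these $n$ points lie in a single eigenspace.

Suppose $Z_j$ lies outside this eigenspace, and let $i\in\{1,2\}$. A general point $Z$ of the line through $Z_i$ and $Z_j$ is not fixed. By Step 3 it is Gorenstein, so its socle is $I'/I_Z$. Every standard monomial of $Z'$ has a monomial multiple which is a non-zero element of this socle, and the only such monomials are $g_i$ and $g_j$. So it divides $g_i$ or $g_j$. This holds for both $i=1$ and $i=2$, and $g_1,g_2$ are coprime. Hence every standard monomial of $Z'$ divides $g_j$.

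Thus the standard monomials of $Z_j$ are the divisors of $g_j$, and $Z_j$ is a complete intersection. All nearby subschemes are smoothable, so $\psi$ fixes a neighbourhood of $Z_j$ in $P(Z')$. This contradicts the existence of two eigenspaces.

\underline{Step 5}: We finish the proof under hypothesis (ii).

Let $Z'\in\cH_x^{m-1}$ be arbitrary. A general one-parameter subgroup of the coordinate torus gives a flat family $Z'_t$, $t\in\mathbb A^1$, with $Z_1'=Z'$ and $Z'_0$ monomial. The spaces $I'_t/\fm_xI'_t$ are the fibres of a coherent sheaf on $\mathbb A^1$, which is locally free for $t\neq0$. Projectivizing its quotient by torsion gives a closed subvariety
$$\mathcal P\cong\mathbb A^1\times\mathbb P^e\subset\mathbb A^1\times\cH^m_x.$$
Its fibre is $P(Z'_t)$ for $t\neq0$, and is a linear subspace of $P(Z_0')$ for $t=0$. By Step 2 and continuity, $id\times\psi$ preserves $\mathcal P$. So it defines a morphism $\mathbb A^1\to\mathrm{PGL}_{e+1}$. The order of each value divides the order of $\psi$, and the value at $0$ is the identity by Step 4. The identity is isolated among elements of bounded order, so this morphism is constant.

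Hence $\psi$ is trivial on $P(Z')$. These spaces cover $\cH^m_x$, so $\psi=id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorems \ref{descent} and \ref{lift}, $\Aut(Y)\to\Aut(S^mX)$ is a split surjection. Its kernel $U(Y)$ is a closed subgroup of the automorphism group scheme of $Y$.

Each $\psi\in U(Y)$ fixes the smoothable subschemes. By Lemma \ref{homology}, every curve class is a rational combination of classes of curves of smoothable subschemes. So $\psi^*M$ is numerically equivalent to $M$ for an ample line bundle $M$ on $Y$. The graphs of all the $\psi$ therefore have the same Hilbert polynomial, and $U(Y)$ is of finite type.

By Theorem \ref{vertical}(ii), $U(Y)$ is torsion-free. So its largest connected affine subgroup $N$ contains no non-trivial torus, and is unipotent. An extension of a finite group by $N$ splits, so $U(Y)/N$ is torsion-free as well. This quotient is complete by Chevalley's theorem, hence trivial.

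Finally, finite Gorenstein subschemes of a smooth threefold are smoothable, see \cite{CN}, and so are all Gorenstein schemes of length at most $13$, by \cite[Theorem A]{CJN}. In these cases $U(Y)=1$ by Theorem \ref{vertical}(i).
\end{proof}

To handle the nilpotents, we use the description of the Hilbert scheme by based algebras \cite{Po}, and invariant theory in the manner of \cite{Pr}.

\begin{lemma}\label{stable}
Suppose $2\leq m<n$. Then $p_*\cO_{\cH}=\cO_{S^mX}$, $R^1p_*\cO_{\cH}=0$, and $p_*L$ is torsion-free.
\end{lemma}

\begin{proof}
The assertions are local on $S^mX$ in the analytic topology, so we may take $X=\mathbb A^n=\operatorname{Spec}R$. Let $W=\C^m$, and let
$$\mathcal B\subset(W^*\otimes W^*\otimes W)\times W$$
be the affine scheme of commutative associative multiplications on $W$ together with a unit. Put $\mathcal V=\mathcal B\times W^n$, and let $\mathcal V^\circ$ be the open subscheme where the $n$ vectors generate the algebra. Then $\mathcal V^\circ\to\cH$ is the frame bundle of the tautological bundle, with group $\GL(W)$.

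Outside $\mathcal V^\circ$, the $n$ vectors do not span $W/\C\cdot1$. So the complement of $\mathcal V^\circ$ has codimension at least $n-m+2\geq3$ in each fibre of the smooth morphism $\mathcal V\to\mathcal B$. Thus $\cO_{\mathcal V}$ has depth at least $3$ along this complement, whatever the singularities of $\mathcal B$. It follows that
$$H^0(\mathcal V^\circ,\cO)=H^0(\mathcal V,\cO),\qquad H^1(\mathcal V^\circ,\cO)=0.$$
As $\GL(W)$ is reductive, $H^1(\cH,\cO)=0$. Also, the sections of $\cO_\cH$ and of $L$ are the equivariant morphisms from $\mathcal V$ to $\C$ and to $\bigwedge^mW$.

By reductivity, an equivariant morphism $\mathcal V\to W^{\otimes k}$ extends to the ambient vector space. By the first fundamental theorem for $\GL(W)$, it is a linear combination of contractions of copies of the multiplication, the unit and the $n$ vectors. Each of these tensors has exactly one output. So the graph of a contraction is a disjoint union of $k$ rooted trees and of oriented cycles with trees attached. On $\mathcal V$, by commutativity and associativity, a tree gives the image in $W$ of a monomial $f\in R$, and a cycle gives the trace $\tr(f)$ of multiplication by a monomial.

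Taking $k=0$, we see that $H^0(\cH,\cO)$ is generated by the $\tr(f)$, which are the pullbacks of the symmetric functions $\sum_if(x_i)$. This gives $p_*\cO_\cH=\cO_{S^mX}$. Taking $k=m$ and using
$$\tr(f)\,f_1\wedge\dots\wedge f_m=\sum_if_1\wedge\dots\wedge ff_i\wedge\dots\wedge f_m,$$
we see that $\bigwedge^m_\C R\to H^0(\cH,L)$ is surjective. On reduced subschemes, $f_1\wedge\dots\wedge f_m$ is given by the alternating polynomial $\det(f_i(x_j))$, and this identifies $\bigwedge^m_\C R$ with the space of alternating polynomials. So no non-zero section of $L$ vanishes on all reduced subschemes. Hence $p_*L$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{Cthm}(iii) and Theorems \ref{descent} and \ref{lift}, it suffices to show that $\Aut(Y)\to\Aut(S^mX)$ is injective. In case (1) this is part of Theorem \ref{B}. The same holds for $m\leq3$, where $\cH$ is smooth. So let $m<n$, and let $\phi$ be an automorphism of the scheme $\cH$ which induces the identity on $S^mX$.

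The restriction of $\phi$ to $\cH_{\red}$ lies in the connected group $U(\cH_{\red})$. Hence $\phi^*L\otimes L^{-1}$ has trivial first Chern class in $H^2(\cH,\mathbb Z)$. Let $V$ be a small Stein neighbourhood of a point of $S^mX$. By Lemma \ref{stable}, $H^1(p^{-1}(V),\cO)=0$. The exponential sequence now gives an isomorphism $\theta:\phi^*L\to L$ over $p^{-1}(V)$.

On the variety of smoothable subschemes $\phi$ is the identity, so there $\theta$ is multiplication by a unit. This variety is birational to the normal variety $S^mX$, so the unit comes from $V$. After rescaling $\theta$, we may assume it is $1$. For a section $s$ of $L$ over $p^{-1}(V)$, the section $\theta(\phi^*s)-s$ then vanishes on the open set of reduced subschemes. So it is zero, by Lemma \ref{stable}. By the same lemma, $\phi^*$ fixes all functions on $p^{-1}(V)$. These functions and sections embed $p^{-1}(V)$ in some $V\times\mathbb P^N$. Therefore $\phi=id$.
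\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $H^1(X,\cO_X)=0$ then $\Alb(X)=0$, and if $K_X$ is ample then $\Aut(X)$ is finite. In both cases $A=0$. Now apply Theorem \ref{A}(1) to the restriction of $\phi$ to $\cH_{\red}$.
\end{proof}

\section{An automorphism of the seminormalization}

We now prove Theorem \ref{D}. The proof of Theorem \ref{vertical} suggests moving a non-smoothable Gorenstein subscheme inside its space $P(Z')$. We do this for the apolar algebras of powers of the determinant.

Let $R=\C[z_{st}:1\leq s,t\leq4]$, with homogeneous maximal ideal $\fm$. It acts by differentiation on forms in the dual variables. For a non-zero form $F$ of degree $k$, write $F^\perp\subset R_k$ for the hyperplane annihilating it. The annihilator $\Ann(F)$ is the largest homogeneous ideal with degree $k$ part $F^\perp$. Let $O$ be the $\GL_{16}$-orbit of the quartic $\det$ in the dual variables.

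Fix $j\geq1$, put $k=4j$, and let $m$ be the colength of $\Ann(\det^j)$. For an ideal $I$ supported at the origin, $\gr I$ is the ideal of lowest degree forms of its elements. Define
$$\Omega=\{I\in\cH^m_0:\ \gr I=\Ann(f^j)\text{ for some }f\in O\}.$$

\begin{lemma}\label{open}
The ideal $\Ann(\det^j)$ is generated in degree $j+1$. The translates of the members of $\Omega$ form an open subset of $\Hilb^m(\mathbb A^{16})$.
\end{lemma}

\begin{proof}
We use the decomposition $R=\bigoplus_\rho M_\rho$ into pairwise non-isomorphic irreducible representations of $\GL_4\times\GL_4$; see \cite{DEP}. Here $\rho$ runs over partitions with at most four parts, and $M_\rho\subset R_{|\rho|}$ is the space of matrix coefficients of the irreducible representation $V_\rho$ of $\GL_4$. The product $M_\rho M_\sigma$ is the sum of the $M_\kappa$ with $V_\kappa\subset V_\rho\otimes V_\sigma$. Let $J$ be the ideal generated by $M_{(j+1)}$. Pieri's rule gives
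$$J=\bigoplus_{\rho_1\geq j+1}M_\rho,\qquad J^2=\bigoplus_{\rho_1+\rho_2\geq2j+2}M_\rho.$$
It also shows that the socle of $R/J$ is the line $M_{(j,j,j,j)}$. So $R/J$ is Gorenstein of socle degree $k$. Its dual generator is a semi-invariant, hence $J=\Ann(\det^j)$.

By Gorenstein duality, the degree $i$ part of the tangent space $\Hom(J,R/J)$ is dual to $(J/J^2)_{k-i}$. A partition $\rho$ occurring in $J/J^2$ has $\rho_1=j+e$ and $\rho_2\leq j+1-e$ for some $e\geq1$, so $|\rho|\leq k+3-2e$. The only ones with $|\rho|\geq k$ are $(j+1,j,j,j)$ and $(j+1,j,j,j-1)$. Therefore
$$\dim\Hom(J,R/J)_{<0}=4^2=16,\qquad\dim\Hom(J,R/J)_0=15^2=225.$$

By Frobenius' theorem, the linear maps preserving $\det$ up to a scalar are $Z\mapsto PZQ$ and $Z\mapsto PZ^{\mathsf T}Q$. They form a group of dimension $31$. So the orbit $\GL_{16}\cdot J$ has dimension $225$, and it is open in the scheme of homogeneous ideals.

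The first equality says that $J$ has trivial negative tangents in the sense of \cite{Je}. Let $\cH^+$ be the Bia\l ynicki-Birula scheme considered there. Its points are the ideals supported at the origin, and $I\mapsto\gr I$ is a morphism on it. By \cite[Theorem 4.5]{Je}, the translation map $\cH^+\times\mathbb A^{16}\to\Hilb^m(\mathbb A^{16})$ is an open immersion near $(J,0)$. So the translates of members of $\Omega$ contain a neighbourhood of $J$. This set of translates is invariant under the affine group, and each of its points can be moved into that neighbourhood by an affine transformation. Hence it is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The boundary $\overline O\setminus O$ is a closed cone not containing $\det$. So for every large $j$ there is a homogeneous polynomial $q$ of degree $j$ on the space of quartics which vanishes on this boundary, with $q(\det)\neq0$. Fix such $j$ and $q$. Note that $m\to\infty$ with $j$.

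Let $\nu:R\to\C$ be a linear map which is non-zero on $J_{j+1}$ and zero in all degrees other than $j+1$. Fix a Hermitian metric on $R_k$. For a non-zero quartic $f$, let $s(f)\in R_k$ be the vector orthogonal to $(f^j)^\perp$ with
$$\langle s(f),f^j\rangle=q(f).$$
It depends continuously on $f$, and only on the line through $f$. Let $T_f$ be the linear automorphism $g\mapsto g+\nu(g)s(f)$ of $R$. Define
$$\psi(I)=\begin{cases}T_f(I)&\text{if }I\in\Omega,\ \gr I=\Ann(f^j),\\ I&\text{if }I\in\cH^m_0\setminus\Omega.\end{cases}$$

\underline{Step 1}: $\psi$ is a non-trivial bijection of $\cH^m_0$ with constructible graph.

For $I\in\Omega$ we have $\fm^{k+1}+(f^j)^\perp\subset I\subset\fm^{j+1}$. Hence
$$\fm\cdot T_f(I)\subset I\cap\fm^{j+2}\subset I\cap\ker\nu\subset T_f(I),$$
so $T_f(I)$ is an ideal. As $k>j+1$, it has the same lowest degree forms as $I$, so it lies in $\Omega$. Replacing $q$ by $-q$ gives the inverse of $\psi$. The ideal $T_f(I)$ does not change if an element of $(f^j)^\perp$ is added to $s(f)$. So $\psi$ does not depend on the metric, and its graph is constructible. Since $s(\det)\notin J$ and $\nu|_J\neq0$, we have $\psi(J)\neq J$.

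\underline{Step 2}: $\psi$ is continuous.

As $\Omega$ is open, it suffices to consider a sequence $I_r\to I$ with $I_r\in\Omega$. Write $\gr I_r=\Ann(f_r^j)$. After rescaling and passing to a subsequence, $f_r\to f\in\overline O$ with $f\neq0$. Then
$$\psi(I_r)\to T_f(I),\qquad I\supset\fm^{k+1}+(f^j)^\perp.$$
If $I\in\Omega$, this inclusion forces $\gr I=\Ann(f^j)$, so $T_f(I)=\psi(I)$.

Let $I\notin\Omega$. We claim that $s(f)\in I$, which gives $T_f(I)=I=\psi(I)$. If not, then $q(f)\neq0$, so $f\in O$. Also $(\gr I)_k=(f^j)^\perp$, so $\gr I\subset\Ann(f^j)$. Both ideals have colength $m$, so they are equal. This contradicts $I\notin\Omega$.

\underline{Step 3}: We extend $\psi$ to $\Hilb^m(X)$.

Let $X$ be an abelian variety of dimension $16$. Flat coordinates identify the closed set of subschemes supported at one point with $X\times\cH_0^m$. By Lemma \ref{open}, $X\times\Omega$ is open in $\cH$. Let $\phi$ be $id\times\psi$ on $X\times\cH_0^m$, and the identity on $\cH\setminus(X\times\Omega)$. These two closed sets cover $\cH$, and the two definitions agree on their intersection. So $\phi$ is a homeomorphism. Its graph is closed and constructible, hence Zariski closed. Thus $\phi$ is a non-trivial weak automorphism with $p\circ\phi=p$, that is, a non-trivial element of $U(Y)$.
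\end{proof}

\end{document}
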